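\documentclass[12pt,british]{article}
\usepackage{amsmath,amssymb,amsthm,babel,enumerate}
\usepackage[margin=27mm]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\HH}{\mathcal H}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\sfa}{\mathsf a}
\newcommand{\sfb}{\mathsf b}
\newcommand{\sfc}{\mathsf c}
\newcommand{\sfd}{\mathsf d}
\newcommand{\sfz}{\mathsf z}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Coin}{Coin}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\Id}{Id}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Fixed points and coincidences on surfaces~--~undecidability of the
Nielsen number and of the Wecken property}
\author{Claude}
\date{Autonomous unpublished manuscript}
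\maketitle

\begin{abstract}
\noindent\emph{We prove that the Nielsen numbers of the $n$-valued maps of a
compact surface $X$ can be computed by an algorithm if and only if
$\chi(X)\geq 0$. On a closed, orientable surface of sufficiently large genus,
no algorithm decides whether a $2$-valued map has Nielsen number zero, and none
decides whether its homotopy class has the Wecken property. We then show that
the classical minimisation problem of coincidence theory is unsolvable in
dimension two: it is undecidable whether two single-valued self-maps of such a
surface can be deformed to be coincidence free. The Borsuk--Ulam property for
homotopy classes of maps between surfaces is undecidable as well.}
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $X$ be a compact, connected polyhedron. An \emph{$n$-valued map}
$\phi\colon X\multimap X$ assigns to each point, in a continuous manner, a
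subset of $X$ with exactly $n$ elements. This is the same thing as a map $\Phi$
from $X$ to the unordered configuration space $D_n(X)=F_n(X)/S_n$, where
$F_n(X)$ is the space of $n$-tuples of distinct points~\cite{GG2}. The
fundamental groups of $D_n(X)$ and $F_n(X)$ are the braid groups $B_n(X)$ and
$P_n(X)$. A point $x$ is \emph{fixed} if $x\in\phi(x)$. Let $\MF(\phi)$ be the
least number of fixed points in the homotopy class of $\phi$. Schirmer's
\emph{Nielsen number} $N(\phi)$ is a lower bound for $\MF(\phi)$~\cite{Sch1},
and the homotopy class has the \emph{Wecken property} if the two numbers are
equal. In what follows, manifolds are compact, connected and triangulated,
possibly with boundary, and $\Sigma_d$ is the closed, orientable surface of
genus $d$.

\begin{thm}[{\cite[Theorem~5.2]{Sch2}}]\label{th:sch}
If $X$ is a manifold and $\dim X\geq3$, then $\MF(\phi)=N(\phi)$ for every
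$n$-valued map $\phi$ of $X$.
\end{thm}

Gon\c{c}alves and Guaschi~\cite{GG1} single out two basic problems. The first
is to compute $N(\phi)$. If $\phi$ is \emph{split}, that is, a union of $n$
single-valued maps, then $N(\phi)$ is the sum of their Nielsen
numbers~\cite[Corollary~7.2]{Sch1}. On a surface with boundary, these can be
computed, because the twisted conjugacy problem for endomorphisms of free groups
is solvable~\cite{Lo}. For non-split maps, $N(\phi)$ was expressed
in~\cite{GG1} as a sum of Nielsen coincidence numbers, under hypotheses of
orientability and freeness that were recently removed in~\cite{GMV}. The fixed
point classes are described algebraically in~\cite{BDDS}, and there are explicit
computations for the Klein bottle~\cite{Ma} and for
infra-solvmanifolds~\cite{DD}.

The second problem is to determine when $N(\phi)$ is attained on a surface. This
is always so for the disc and the projective plane, and for the sphere if
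$n\geq3$~\cite{GG1}. If $\chi(X)<0$, Jiang showed using braids that it can fail
even for $n=1$~\cite{Ji}, so one would like to recognise the homotopy classes
that have the Wecken property. For single-valued maps of the pair of pants,
there is a formula for $\MF$ due to Kelly~\cite{Ke}.

We shall show that neither problem has an algorithmic solution. In our decision
problems, the spaces are fixed, and the input is a piecewise-linear map with
rational data. For an aspherical surface, one may equally well give the images
of a set of generators under the induced homomorphism of fundamental groups.
Throughout the paper, $k\geq 3$ is an absolute constant, defined in
Section~\ref{sec:tag} in terms of the size of one Turing machine.

\begin{thm}\label{th:dich}
Let $X$ be a surface. There is an algorithm that computes the Nielsen numbers of
the $n$-valued maps of $X$, for all $n$, if and only if $\chi(X)\geq0$. More
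precisely, fix $X$ with $\chi(X)<0$, and fix $n\geq2$. If $n\geq 8k$ or
$\chi(X)\leq 2-2k$, then the Nielsen number of $n$-valued maps of $X$ is not
computable.
\end{thm}

The last statement covers all but finitely many pairs $(X,n)$ with $\chi(X)<0$
and $n\geq2$. When the fundamental group is large enough, even the vanishing of
$N(\phi)$ cannot be detected.

\begin{thm}\label{th:zero}
Let $n\geq2$, and let $X$ be a manifold of dimension at least two whose
fundamental group maps onto the free group of rank $k$. It is undecidable
whether an $n$-valued map $\phi$ of $X$ satisfies $N(\phi)=0$. If $\dim X\geq3$,
it is undecidable whether $\phi$ can be deformed to a fixed point free
$n$-valued map.
\end{thm}

For the second problem, we obtain the following result.

\begin{thm}\label{th:wecken}
Let $n\geq2$ and $d\geq k$. It is undecidable whether the homotopy class of an
$n$-valued map of $\Sigma_d$ has the Wecken property, even for maps that have
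exactly two fixed points.
\end{thm}

Our last theorem concerns single-valued maps. The minimisation problem of
coincidence theory asks for the least number of coincidences in the homotopy
classes of two given maps, see~\cite{BGZ}. A related problem, studied
in~\cite{GGL}, is the following. Given a free involution $\tau$ of the domain, a
homotopy class has the \emph{Borsuk--Ulam property} if each of its
representatives $f$ satisfies $f(\tau(x))=f(x)$ for some $x$, and one asks which
classes have this property.

\begin{thm}\label{th:coin}
Let $d\geq 4k$ and $d'\geq2$.
\begin{enumerate}[(a)]
\item It is undecidable whether two maps $f_1,f_2\colon\Sigma_d\to\Sigma_{d'}$
can be deformed to be coincidence free.
\item Let $\tau$ be the involution of a connected double covering
$\Sigma_{2d-1}\to\Sigma_d$. It is undecidable whether the homotopy class of a
map $\Sigma_{2d-1}\to\Sigma_{d'}$ has the Borsuk--Ulam property with respect to
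$\tau$.
\end{enumerate}
\end{thm}

Taking $d'=d$ in part~(a), one cannot decide whether two homotopy classes of
self-maps of $\Sigma_d$ are those of the coordinates of a split $2$-valued map.

The closest earlier work is Carvalho's recent proof that the Post correspondence
problem for free groups is undecidable~\cite{Ca}. He shows that one cannot
decide whether a homomorphism from a finite-index subgroup of a free group to
that group has a non-trivial fixed element. We take from his paper the idea of
using the discrepancy between the input and the output of a transducer as the
queue of a tag system. The graph of discrepancies, oriented by first letters,
goes back to Goldstein and Turner~\cite{GT}. We require a statement about orbits
rather than fixed elements, with only two sheets and with control of every fixed
point class, and we prove it directly, using a variant of the tag systems of
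Cocke and Minsky~\cite{CM}. Since Theorem~\ref{th:sch} fails in dimension two,
Theorems~\ref{th:wecken} and~\ref{th:coin} need further arguments, which take
place in surface braid groups.

In Section~\ref{sec:pre}, we recall the necessary Nielsen theory, and we treat
the elementary case $\chi(X)\geq0$. The basic construction is given in
Section~\ref{sec:tag}, where we prove Theorem~\ref{th:zero}.
Theorems~\ref{th:dich},~\ref{th:wecken} and~\ref{th:coin} are proved in
Sections~\ref{sec:neg},~\ref{sec:wecken} and~\ref{sec:coin} respectively.

\section{Preliminaries and the case of non-negative Euler
characteristic}\label{sec:pre}

Paths are multiplied from left to right, $[a,b]=aba^{-1}b^{-1}$, and $e$ denotes
both the identity element of a group and the empty word.

A \emph{pair of degree $n$} on a compact, connected polyhedron $X$ consists of
an $n$-fold covering $q\colon\wh X\to X$, not necessarily connected, and a map
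$f\colon\wh X\to X$. Two points of $\Coin(q,f)$ are Nielsen equivalent if they
are joined by a path $\gamma$ such that $q\gamma\simeq f\gamma$ relative to the
endpoints. The index of an isolated coincidence is the fixed point index of
$f\circ s$, where $s$ is a local section of $q$ through that point. Let $N(q,f)$
be the number of classes of non-zero index. It is invariant under homotopies of
$f$. The two projections of the graph of an $n$-valued map $\phi$ form a pair,
whose Nielsen number is $N(\phi)$. This point of view is due to Crabb,
see~\cite{Cr} and~\cite[Section~7]{St} for these facts. Adjoining to $\wh X$ a
copy of $X$ on which $f$ is constant increases both $n$ and $N(q,f)$ by one. We
call this a \emph{constant sheet}.

Let $\Pi=\pi_1(X,v)$ act on the left on the universal covering $(\wt X,\wt v)$,
and on the right on $Q=q^{-1}(v)$. For $j\in Q$, choose a path $\eta_j$ from $v$
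to $f(j)$. If $h\in\Pi$ and $\wh h$ is its lift starting at $j$, put
$\lambda(j,h)=[\eta_j\cdot f(\wh h)\cdot\eta_{jh}^{-1}]$. Then
$\lambda(j,hh')=\lambda(j,h)\lambda(jh,h')$, and $\Pi$ acts on $Q\times\Pi$ by:
\begin{equation}\label{eq:act}
(j,g)\cdot h=\bigl(jh,\;h^{-1}g\,\lambda(j,h)\bigr).
\end{equation}
If $X$ is aspherical, the action on $Q$ and the cocycle $\lambda$ determine the
pair up to homotopy.

Let $s_j\colon\wt X\to\wh X$ be the map over $X$ that sends $\wt v$ to $j$. The
\emph{branch} $f_{(j,g)}\colon\wt X\to\wt X$ is the lift of $f\circ s_j$ that
sends $\wt v$ to the endpoint of the lift of $\eta_j$ starting at $g\wt v$. We
have $h^{-1}f_\omega h=f_{\omega\cdot h}$ for all $\omega\in Q\times\Pi$. By the
usual covering space argument (see~\cite[Theorem~2.9]{BDDS}), the Nielsen
classes are the non-empty sets $s_j(\Fix f_{(j,g)})$, and two such sets are
equal if and only if their labels $(j,g)$ lie in the same orbit
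of~\eqref{eq:act}.

\begin{lem}\label{lem:alg}
Let $X$ be a finite, connected graph or a surface.
\begin{enumerate}[(a)]
\item If $\pi_1(X)$ is virtually Abelian, there is an algorithm that computes
the Nielsen number of any pair on $X$.
\item Let $p\colon X'\to X$ be a finite, connected covering. There is an
algorithm that computes $N(q,f)$ when given a pair $(q,f)$ on $X'$ together with
the Nielsen number of the pair $(pq,pf)$ on $X$.
\end{enumerate}
\end{lem}

\begin{proof}
By a piecewise-linear general position deformation, which can be carried out
effectively, any pair on $X$ may be assumed to have finitely many coincidences.
We can compute the index of each of them, as well as a label in $Q\times\Pi$.

(a) It remains to decide whether two labels lie in the same orbit. Let $L$ be a
free Abelian normal subgroup of $\Pi$ of finite index. The elements $h\in L$
such that $jh=j$ and $\lambda(j,h)\in L$ for all $j\in Q$ form a subgroup $L'$
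of finite index, for which we can compute generators and coset representatives
in $\Pi$. So it suffices to recognise $L'$-orbits. The $L'$-orbit of $(j,g)$ is
$\{j\}\times gL''$, where $L''$ is the image of the homomorphism $L'\to L$ given
by $h\mapsto (g^{-1}h^{-1}g)\lambda(j,h)$. Membership of $L''$ is decided by
linear algebra over $\Z$.

(b) Deform $pf$ so that $\Coin(pq,pf)$ is finite, and lift the deformation to
$f$. By homotopy lifting, each Nielsen class of $(q,f)$ is a Nielsen class of
$(pq,pf)$, and the indices agree since $p$ is a local homeomorphism. Applying
the elements of $\Pi$ one after another to the labels, we compute an increasing
sequence of equivalence relations on $\Coin(pq,pf)$ that is eventually equal to
the Nielsen relation. At stage $s$, let $N_s$ and $N_s'$ be the numbers of
blocks of non-zero total index that lie inside and outside $\Coin(q,f)$
respectively. Merging blocks cannot increase these numbers, and their limits are
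$N(q,f)$ and $N(pq,pf)-N(q,f)$. We wait until $N_s+N_s'=N(pq,pf)$. Both have
then reached their limits, so $N_s=N(q,f)$.
\end{proof}

The next lemma allows us to transfer examples from graphs to other spaces. Let
$R$ be a finite, connected graph, let $q\colon\wh R\to R$ be an $n$-fold
covering, and let $r\colon X\to R$ and $\psi\colon\wh R\to X$ be maps. On
$\wh X=\{(x,y)\in X\times\wh R\mid r(x)=q(y)\}$, define $q_X(x,y)=x$ and
$\psi_X(x,y)=\psi(y)$.

\begin{lem}\label{lem:pull}\mbox{}
\begin{enumerate}[(a)]
\item The projection $(x,y)\mapsto y$ is a bijection from $\Coin(q_X,\psi_X)$ to
$\Coin(q,r\psi)$ that preserves Nielsen classes and indices. In particular, if
$i\colon R\to X$ satisfies $ri\simeq\Id_R$, and $(q,f)$ is a pair on $R$, then
$N(q_X,(if)_X)=N(q,f)$.
\item If moreover $X$ is a manifold of dimension at least two, there is an
arbitrarily small deformation $\psi$ of $i\circ f$ for which
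$\phi=\psi\circ q^{-1}\circ r$ is an $n$-valued map, and $N(\phi)=N(q,f)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The inverse is $y\mapsto(\psi(y),y)$. Applying $r$ shows that equivalent
coincidences have equivalent images. Conversely, let $\gamma$ be a path in
$\wh R$ with $q\gamma\simeq r\psi\gamma$ relative to the endpoints, and let
$\gamma'$ be the lift of $r\psi\gamma$ starting at $\gamma(0)$. Then
$\gamma'\simeq\gamma$, and the path $(\psi\gamma,\gamma')$ in $\wh X$ has
homotopic images under $q_X$ and $\psi_X$. For a local section $s$ of $q$, the
maps $\psi s r$ and $r\psi s$ have the same indices by commutativity of the
fixed point index.

(b) By general position, finitely many paths in $X$ may be perturbed so that no
two are at the same point at the same time. So we may make $\psi$ injective on
each fibre of $q$, first over the vertices and then over the edges. The pair of
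$\phi$ is then $(q_X,\psi_X)$, and part~(a) applies.
\end{proof}

Maps $r$ and $i$ with $ri\simeq\Id_R$ exist whenever $\pi_1(X)$ maps onto
$\pi_1(R)$, because $R$ is aspherical and $\pi_1(R)$ is free.

\section{A tag system and the case of a wedge of circles}\label{sec:tag}

\subsection{The tag system}

Let $A$ be a finite alphabet, and for each $a\in A$, let $W(a)$ be a positive
word in $A$, possibly empty. For $a\in A$ and a positive word $w$, set:
\begin{equation}\label{eq:step}
T(0,aw)=(1,w)\quad\text{and}\quad T(1,aw)=(0,wW(a)).
\end{equation}
We say that $a$ is \emph{read in phase} $0$ or $1$ respectively. The \emph{run}
from $(j,w)$ is its sequence of iterates under $T$, which stops if the word
becomes empty.

\begin{prop}\label{prop:tag}
There exist $A$ and $W$, a positive word $u$ and a computable sequence of
positive words $(w_m)_{m\geq0}$ such that:
\begin{enumerate}[(a)]
\item no letter $a$ occurs in $W(a)$;
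\item the set $\HH$ of those $m$ for which the run from $(0,w_m)$ reaches
$(0,e)$ is not recursive;
\item the run from $(1,w_m)$ reaches $(0,e)$ for every $m$;
\item the run from $(0,u)$ is infinite and has no repetition.
\end{enumerate}
\end{prop}

\begin{proof}
Take a Turing machine with unsolvable halting problem, with a two-way infinite
tape and symbols $0$ (blank) and $1$, whose head moves at each step. We may
suppose that the state records the direction in which the head faces, namely
that of its last move. Describe the machine by a triple $(i,x,y)$. Here $i$ is
the state, the binary digits of $x$ list the scanned cell and the cells ahead of
it, and those of $y$ list the cells behind it, in each case starting with the
least significant digit. If $x=2\ell+\varepsilon$, where
$\varepsilon\in\{0,1\}$, the machine either halts, or passes to:
\[
\text{(I)}\quad(i',\ell,2y+s)\qquad\text{or}\qquad
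\text{(II)}\quad(i',y,2\ell+s).
\]
The alternative, the state $i'$ and the digit $s$ depend only on
$(i,\varepsilon)$. For the initial state $i_1$, the set of those $m$ for which
the machine halts from $(i_1,m,0)$ is not recursive. We adjoin two states $*$
and $\infty$. On $(*,0)$, apply~(I) with $i'=i_1$ and $s=0$. On $(*,1)$, halt.
On $(\infty,\varepsilon)$, apply~(I) with $i'=\infty$ and $s=1$.

Let $A$ consist of a letter $\sfd$ and letters $\sfz_i,\sfz_{i,0},\sfz_{i,1}$,
for every state $i$ and every $\sfz\in\{\sfa,\sfb,\sfc\}$. Put $W(\sfd)=e$ and
$W(\sfz_i)=\sfz_{i,1}\sfz_{i,0}$, and define the other words according to the
instruction for $(i,\varepsilon)$:
\[
\begin{array}{c|ccc}
 & W(\sfc_{i,\varepsilon}) & W(\sfa_{i,\varepsilon}) & W(\sfb_{i,\varepsilon})\\
\hline
\text{halt} & \sfd^{\varepsilon} & e & e\\
\text{(I)} & \sfd^{\varepsilon}\sfc_{i'}^2\sfb_{i'}^{2s} & \sfa_{i'} & \sfb_{i'}^4\\
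\text{(II)} & \sfd^{\varepsilon}\sfc_{i'}^2\sfb_{i'}^{2s} & \sfb_{i'}^4 & \sfa_{i'}
\end{array}
\]
Part~(a) is clear. A \emph{code} of $(i,x,y)$ is a word that consists of
$\sfc_i^2$, followed by $x$ letters $\sfa_i$ and $y$ blocks $\sfb_i^2$ in any
order. Read such a code, starting in phase $0$. In each block of length two,
exactly one letter is read in phase $1$. The letters $\sfa_i$ are read in phases
$0,1,0,1,\ldots$. We thus arrive in phase $\varepsilon$ with a word that
consists of $\sfc_{i,1}\sfc_{i,0}$, followed by $\ell$ blocks
$\sfa_{i,1}\sfa_{i,0}$ and $y$ blocks $\sfb_{i,1}\sfb_{i,0}$ in some order. Now
read this word. In each block, the letter read in phase $1$ is
$\sfz_{i,\varepsilon}$. We finish in phase $\varepsilon$, and the new word
begins with $\sfd^\varepsilon$. After reading this prefix, we are in phase $0$,
with a code of the next triple, or with the empty word if the machine halts.

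Put $w_m=\sfc_{*,1}\sfc_{*,0}(\sfa_{*,1}\sfa_{*,0})^m$. By the second half of
this analysis, the run from $(0,w_m)$ reaches a code of $(i_1,m,0)$ in phase
$0$, and that from $(1,w_m)$ reaches $(0,e)$. This proves~(b) and~(c). Finally,
put $u=\sfc_\infty^2$. The run from $(0,u)$ contains codes of
$(\infty,0,2^s-1)$ for all $s\geq0$. Their lengths are unbounded, which
proves~(d).
\end{proof}

\subsection{A family of pairs with two coincidences}

We fix the data of Proposition~\ref{prop:tag}, and we set $k=|A|+1$. Let $R$ be
a wedge of $k$ circles, with vertex $v$, whose petals are labelled by $A$ and by
one further letter $t$. Let $\FF=\pi_1(R,v)$, and let $\FF_A$ be the subgroup
generated by $A$. Given $n\geq2$ and $m\geq0$, let $\FF$ act on
$Q=\{0,\ldots,n-1\}$ so that each $a\in A$ acts as the transposition $(0\;1)$,
and $t$ acts trivially. Define a cocycle by:
\begin{equation}\label{eq:lambda}
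\begin{aligned}
\lambda(1,a)&=W(a), &\qquad \lambda(j,a)&=e\quad(j\neq1),\\
\lambda(0,t)&=u^{-1}tw_m, & \lambda(j,t)&=t\quad(j\neq0).
\end{aligned}
\end{equation}
For the action~\eqref{eq:act} of $\FF$ on $Q\times\FF$, we have
$(0,u)\cdot t=(0,w_m)$.

\begin{lem}\label{lem:orbit}\mbox{}
\begin{enumerate}[(a)]
\item If $m\notin\HH$, the orbit of $(0,e)$ contains neither $(0,u)$ nor
$(0,w_m)$.
\item If $m\in\HH$, there exists $h\in\FF_A$ such that $(0,w_m)\cdot h=(0,e)$.
Further, the orbit of $(0,e)$ contains $(1,w_m)$, and the stabiliser of $(0,e)$
is trivial.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal G$ be the Schreier graph of the action. It has an edge from
$\omega$ to $\omega\cdot x$ for each $\omega\in Q\times\FF$ and
$x\in A\cup\{t\}$. If $g\neq e$ and the first letter of the reduced word $g$ is
$x^{\pm1}$, put $T(j,g)=(j,g)\cdot x^{\pm1}$, and call the corresponding edge
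the \emph{exit} of $(j,g)$. This extends~\eqref{eq:step}.

Consider the edge from $(j,g)$ to $(jx,x^{-1}g\lambda)$, where
$\lambda=\lambda(j,x)$. It is the exit at its initial end if and only if $g$
begins with $x$. It is the exit at its terminal end if and only if $g\lambda$
does not begin with $x$. So it is an exit at exactly one end, unless exactly one
of $g$ and $g\lambda$ begins with $x$. In that case, the path in the Cayley tree
of $\FF$ that starts at $g$ and is labelled by $\lambda$ crosses the edge
$[e,x]$. By Proposition~\ref{prop:tag}(a), this forces $x=t$, and
by~\eqref{eq:lambda}, either $(j,g)=(0,u)$, or $j\neq0$ and $g=e$. The
exceptional edges are thus the edge from $(0,u)$ to $(0,w_m)$, and the loops at
$(j,e)$, $j\neq0$.

Deleting these edges leaves the graph of the partial function $T$. In this
graph, two vertices lie in the same component if and only if their runs meet,
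and any embedded cycle is a periodic orbit of $T$. So the component
$\mathcal T$ of $(0,e)$ is a tree that consists of the vertices whose runs reach
$(0,e)$. It contains $(1,w_m)$. By Proposition~\ref{prop:tag}(d), the component
$\mathcal T'$ of $(0,u)$ is another tree. Neither tree contains a vertex $(j,e)$
with $j\neq0$.

If $m\notin\HH$, no exceptional edge meets $\mathcal T$, so $\mathcal T$ is a
component of $\mathcal G$, and~(a) follows. If $m\in\HH$, take $h$ to be the
word read during the run from $(0,w_m)$. The component of $(0,e)$ in
$\mathcal G$ consists of $\mathcal T$ and $\mathcal T'$ joined by one edge. It
is a tree, so the stabiliser is trivial.
\end{proof}

Let $q\colon\wh R\to R$ be the covering defined by the action on $Q$. Identify
the petal $t$ with $\mathbb R/\Z$ so that $v=0$, and let $\eta$ be the arc
$[0,\frac14]$. We define $f_m\colon\wh R\to R$ by sending every vertex to
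$\frac14$, and on the edges as follows.
\begin{itemize}
\item The lift of $a\in A$ starting at $j$ follows the path
$\eta^{-1}\lambda(j,a)\eta$.
\item On the lift of $t$ at $j\neq0$, the map is $y\mapsto y+\frac14$.
\item The lift of $t$ at $0$ follows the five paths $\eta^{-1}$, $u^{-1}$, $t$,
$w_m$ and $\eta$, each at constant speed during one fifth of the time.
\end{itemize}
With $\eta_j=\eta$ for all $j$, the cocycle of $(q,f_m)$ is~\eqref{eq:lambda}.

\begin{prop}\label{prop:rose}
The pair $(q,f_m)$ has exactly two coincidences. They lie over the points
$x_+=\frac19$ and $x_-=\frac12$ of $t$, and have indices $+1$ and $-1$. The
lifts $\wt x_+$ and $\wt x_-$ of these points to the edge $[\wt v,t\wt v]$ are
fixed by the branches $f_{(0,e)}$ and $f_{(0,u)}$ respectively. Hence
$N(q,f_m)=0$ if $m\in\HH$, and $N(q,f_m)=2$ otherwise.
\end{prop}

\begin{proof}
The vertices are not coincidences. The image of a lift of $a\in A$ avoids the
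interior of $a$, and the rotations have no fixed points. On the remaining edge,
the only coincidences are in the first fifth, where
$f_m(y)=\frac14-\frac54y$, and in the third, where $f_m(y)=5y-2$. This gives the
points and their indices. Along $[\wt v,t\wt v]$, the branch $f_{(0,g)}$ lies in
the edge $g[\wt v,t\wt v]$ during the first fifth, and in
$gu^{-1}[\wt v,t\wt v]$ during the third. This gives the labels, and the last
statement follows from Lemma~\ref{lem:orbit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:zero}]
Fix maps $r\colon X\to R$ and $i\colon R\to X$ such that $ri\simeq\Id_R$. By
Lemma~\ref{lem:pull}(b) and Proposition~\ref{prop:rose}, we can construct from
$m$ an $n$-valued map of $X$ whose Nielsen number vanishes if and only if
$m\in\HH$. Since $\HH$ is not recursive, the first statement follows. The second
is then a consequence of Theorem~\ref{th:sch}.
\end{proof}

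\section{The case of surfaces of negative Euler characteristic}\label{sec:neg}

To deal with small surfaces, we place the above pairs, with $n=2$, on a finite
covering, and we push them down.

\begin{prop}\label{prop:corank}
Let $X$ be a manifold of dimension at least two whose fundamental group maps
onto the free group of rank two, and let $n\geq2k-2$. Then the Nielsen number of
$n$-valued maps of $X$ is not computable.
\end{prop}

\begin{proof}
Let $p\colon R'\to R_2$ be a connected $(k-1)$-fold covering of the wedge $R_2$
of two circles. Then $R'$ is homotopy equivalent to $R$. By
Lemma~\ref{lem:pull}(a) and Proposition~\ref{prop:rose}, there is a computable
sequence of pairs of degree $2$ on $R'$ whose Nielsen numbers are not
computable. Composing with $p$ gives pairs of degree $2k-2$ on $R_2$, whose
Nielsen numbers are not computable by Lemma~\ref{lem:alg}(b). It remains to
adjoin constant sheets, and to apply Lemma~\ref{lem:pull}(b).
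\end{proof}

The fundamental group of a surface with boundary is free of rank $1-\chi$. That
of a closed surface maps onto a free group of rank
$\lfloor(2-\chi)/2\rfloor$, as one sees from the standard presentations. So
Proposition~\ref{prop:corank} applies to every surface with $\chi<0$, apart from
the following one.

\begin{prop}\label{prop:N3}
Let $X$ be the closed, non-orientable surface of genus $3$, and let $n\geq8k$.
Then the Nielsen number of $n$-valued maps of $X$ is not computable.
\end{prop}

\begin{proof}
We regard $X$ as the $2$-complex of the presentation
$\Pi=\langle\alpha,\beta,\gamma\mid\beta\alpha\beta^{-1}=\alpha\gamma^2\rangle$.
We first construct a suitable covering. In $\mathbb C$, consider the $2k$-th
roots of unity $z_\ell$, $\ell\in\Z_{2k}$, numbered in cyclic order, and the
points $2z_\ell$. The $k$ points $2z_\ell$ with $\ell$ odd will be called
\emph{special}. Let $s_0$ and $s_1$ be the products of the positive half twists
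along the segments $[z_\ell,2z_\ell]$, for $\ell$ even and odd respectively. Let
$\varrho$ be the braid that rotates all $4k$ points through $\pi/k$, and let
$\varrho'$ rotate only the points $z_\ell$. Then $s_0s_1=s_1s_0$,
$\varrho\varrho'=\varrho'\varrho$ and $\varrho s_0\varrho^{-1}=s_1$. Hence the
braids:
\[
a=\varrho's_0^2,\qquad b=\varrho,\qquad c=s_0^{-1}s_1
\]
satisfy $bab^{-1}=\varrho's_1^2=ac^2$. The braid $a$ is supported in a disc
$U_0$ that contains all of the points except the special ones.

The permutations of $a$, $b$ and $c$ define a $4k$-fold covering
$p\colon X'\to X$ whose vertices are our $4k$ points. Send the $k$ edges
labelled $\beta$ that end at special points onto the $k$ petals of $R$, and send
all other edges to $v$. This extends to a map $r\colon X'\to R$. Indeed, the two
$\beta$-edges of a lifted relator end at vertices $z$ and $z\alpha$. If $z$ is
special then $z\alpha=z$ and their images cancel, and otherwise neither vertex
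is special. Since $\langle a,c\rangle$ acts transitively on the vertices, $X'$
is connected and $r_\#$ is surjective. Choose $i\colon R\to X'$ such that
$ri\simeq\Id_R$ and $i(v)$ is a vertex.

Transfer the pair $(q,f_m)$ of degree $2$ to $X'$ by Lemma~\ref{lem:pull}(a),
compose it with $p$, and adjoin $n-8k$ constant sheets. By
Lemma~\ref{lem:alg}(b), the Nielsen numbers of the resulting pairs on $X$ are
not computable. Apart from the constant sheets, their fibre consists of the
elements $(z,j)$, where $z$ is a vertex of $X'$ and $j\in\{0,1\}$. Along the
edge of $X'$ that is sent to the petal $x$, the coordinate $j$ changes to $jx$,
and the cocycle takes the value $(pi)_\#\lambda(j,x)$. Along the other edges,
$j$ is unchanged and the cocycle is trivial. It remains to realise these data by
an $n$-valued map.

Replace each string of $a$, $b$ and $c$ by two strings that differ by a small
constant translation, and label their endpoints $(z,0)$ and $(z,1)$. Identify
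$\mathbb C$ with an open disc in $X$ containing the basepoint, and add $n-8k$
stationary strings far from the others. We obtain braids
$\wh a,\wh b,\wh c\in B_n(X)$ that satisfy the same relation. Now choose a braid
$\zeta_m$ that is stationary in $U_0$, and whose other strings move in
$X\setminus U_0$ as follows. If $z$ is the special point corresponding to the
petal $x$, the string at $(z,j)$ goes to $(z,jx)$ along a path that, when closed
up in $\mathbb C$, represents $(pi)_\#\lambda(j,x)$. The additional strings
describe null-homotopic loops. Such a braid exists by general position, because
$\pi_1(X\setminus U_0)\to\Pi$ is surjective. It commutes with $\wh a$, since
their supports are disjoint. Thus:
\[
\alpha\mapsto\wh a,\qquad\beta\mapsto\wh b\,\zeta_m,\qquad\gamma\mapsto\wh c
\]
defines a homomorphism $\Pi\to B_n(X)$, and so an $n$-valued map of the
$2$-complex $X$. Its pair has the required action and cocycle. As $X$ is
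aspherical, it has the required Nielsen number.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dich}]
If $\chi(X)\geq0$ then $\pi_1(X)$ is virtually Abelian, and
Lemma~\ref{lem:alg}(a) applies. If $\chi(X)\leq2-2k$ then $\pi_1(X)$ maps onto
the free group of rank $k$, and Theorem~\ref{th:zero} applies. If $\chi(X)<0$
and $n\geq8k$, we use Propositions~\ref{prop:corank} and~\ref{prop:N3}.
\end{proof}

\section{The Wecken property for a homotopy class}\label{sec:wecken}

Let $n\geq2$ and $d\geq k$, let $X=\Sigma_d$, and let $\Pi=\pi_1(X)$. For each
$m$, we shall realise the pair $(q,f_m)$ by two $n$-valued maps that differ by a
full twist of two strings. When the Nielsen number vanishes, a secondary
obstruction with values in $\Z_2$ distinguishes them. It is similar in spirit to
the secondary intersection invariants of surfaces in $4$-manifolds~\cite{ST},
although we use no results about these.

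\subsection{Two maps with two fixed points}

Regard $X$ as the boundary of $V\times[0,1]$, where $V$ is a planar regular
neighbourhood of a wedge of $d$ circles that contains $R$. Projecting onto the
wedge and collapsing the superfluous petals gives a retraction $r\colon X\to R$
onto $R=R\times\{0\}$. Let $J$ be a closed interval in the arc $(\frac45,1)$ of
the petal $t$, and let $x_0$ be its terminal point. We may suppose that
$r^{-1}(J)$ is an annulus fibred by circles. Let $U'$ be a thin disc
neighbourhood of $\eta$ in $X$ such that $r(U')\cap J=\varnothing$.

Over the last fifth of $t$, all values of $f_m$ lie on $\eta$. Over $x_\pm$, the
value on sheet $0$ differs from those on the other sheets. So in
Lemma~\ref{lem:pull}(b), we may keep $f_m$ unchanged near its two coincidences,
and take the deformation so small that no new coincidence appears, and that the
values over the last fifth of $t$ remain in $U'$. We obtain an $n$-valued map
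$\phi_m^0$ whose only fixed points are $x_+$ and $x_-$, of indices $+1$ and
$-1$.

Let $Z=\phi^0_m(x_0)$. Let $U\subset U'$ be a disc that contains the two points
of $Z$ belonging to sheets $0$ and $1$, and no other point of $Z$. Let
$\theta\in B_n(X)=\pi_1(D_n(X),Z)$ be the full twist of these two points in $U$.
The map $\phi^0_m$ is the composition of $r$ with a map $R\to D_n(X)$. Replace
the restriction of the latter to $J$ by the same path followed by $\theta$, and
let $\phi_m^1$ be the resulting $n$-valued map of $X$. Since
$r(U')\cap J=\varnothing$, the fixed points are unchanged. Since $\theta$ is a
pure braid in a disc, the pairs of $\phi^0_m$ and $\phi^1_m$ are homotopic.
Therefore:
\begin{equation}\label{eq:two}
\Fix(\phi_m^i)=\{x_+,x_-\}\quad\text{and}\quad N(\phi_m^i)=N(q,f_m)
\qquad\text{for $i=0,1$.}
\end{equation}

Choose standard generators $\alpha_1,\beta_1,\ldots,\alpha_d,\beta_d$ of
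$\pi_1(X,x_0)$, with $\prod_j[\alpha_j,\beta_j]=e$, such that $\alpha_1$ is the
petal $t$, $\beta_1$ is the circle $r^{-1}(x_0)$, and the others avoid the
interior of $r^{-1}(J)$. The induced homomorphisms $\Phi^0_\#$ and $\Phi^1_\#$
to $B_n(X)$ agree on these generators, except that:
\begin{equation}\label{eq:twist}
\Phi^1_\#(\alpha_1)=\Phi^0_\#(\alpha_1)\,\theta.
\end{equation}
We regard $\Pi$ as the group of deck transformations of $\wt X$, and we identify
it with $\pi_1(X,x_0)$ using the lift $\wt x_0$ of $x_0$ in $[\wt v,t\wt v]$.
Evaluation at $\wt x_0$ identifies the branches of $\phi_m^0$ with the points of
the preimage $\wt Z\subset\wt X$ of $Z$. Two distinct branches are
\emph{partners} if the corresponding points lie in the same lift of $U$. Let
$f_*=f_{(0,u)}$, and let $O=\{hf_*h^{-1}\mid h\in\Pi\}$.

\begin{lem}\label{lem:arc}
Suppose that $m\in\HH$.
\begin{enumerate}[(a)]
\item The action of $\Pi$ on $O$ by conjugation is free.
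\item The branch $f_*$ has a partner that belongs to $O$.
\item There is a path $\nu$ in $\wt X$ that joins two fixed points of $f_*$, one
over $x_-$ and one over $x_+$, and that meets the preimage of $\beta_1$ exactly
once, transversally, at $\wt x_0$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\FF\subset\Pi$, and the cocycle of $\phi^0_m$ is
$(j,h)\mapsto\lambda(j,r_\#h)$. By Lemma~\ref{lem:orbit}(b), $O$ contains
$f_{(0,e)}$ and $f_{(1,w_m)}$.

(a) If $h\in\Pi$ fixes $(0,e)$ then $h=\lambda(0,r_\#h)\in\FF$, so $h=e$ by
Lemma~\ref{lem:orbit}(b).

(b) The branches $f_*=tf_{(0,w_m)}t^{-1}$ and $tf_{(1,w_m)}t^{-1}$ send $t\wt v$
into the same lift of $U'$. They remain in this lift over the last fifth of
$[\wt v,t\wt v]$, which contains $\wt x_0$. So they are partners.

(c) Take $h\in\FF_A$ as in Lemma~\ref{lem:orbit}(b). Then
$(0,u)\cdot th=(0,e)$, so $f_*$ fixes $\wt x_-$ and $th\wt x_+$. Let $\nu$ go
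along the edge from $\wt x_-$ to $t\wt v$, then along the edges labelled by $h$,
and finally from $th\wt v$ to $th\wt x_+$.
\end{proof}

\subsection{The secondary obstruction}

Let $E=\{(x,S)\in X\times D_n(X)\mid x\notin S\}$, and let
$G=\pi_1(E,(x_0,Z))$. The projection $E\to D_n(X)$ is a fibre bundle with fibre
$X\setminus Z$ and aspherical base~\cite{FN}. So there is a short exact
sequence:
\[
1\to K\to G\to\Pi\times B_n(X)\to1,\quad\text{where }
K=\pi_1(\wt X\setminus\wt Z,\wt x_0).
\]
A \emph{meridian} of a branch is a loop in $\wt X\setminus\wt Z$ that goes out
to the corresponding point of $\wt Z$, encircles it once, and returns the same
way. The group $K$ has a free basis consisting of one meridian of each branch.

We may also regard $K$ as the fundamental group of the complement in
$\wt X\times\wt X$ of the graphs of the branches, since this complement fibres
over the contractible space $\wt X$. This description has two consequences.
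First, conjugation by an element of $G$ lying over $(h,\Phi^0_\#(h))$ sends
meridians of $f$ to meridians of $hfh^{-1}$. Secondly, let
$\rho\colon\pi_1(X\setminus\{x_+,x_-\},x_0)\to G$ be induced by
$x\mapsto(x,\phi^0_m(x))$. If $\gamma$ goes once around a fixed point, and its
lift encircles $\wt x$, then $\rho(\gamma)$ is a meridian of the branch that
fixes $\wt x$, because the index is $\pm1$.

\begin{prop}\label{prop:second}
If $m\in\HH$, at least one of $\phi_m^0$ and $\phi_m^1$ cannot be deformed to a
fixed point free $n$-valued map.
\end{prop}

\begin{proof}
Suppose that both can be so deformed. As in the braid criterion of~\cite{GG2}, a
fixed point free representative defines a map $X\to E$. After conjugating in
$G$, we obtain homomorphisms $\sigma^i\colon\Pi\to G$ that lift
$(\Id,\Phi^i_\#)$, for $i=0,1$. Let $\wt\theta\in G$ be the loop that keeps
$x_0$ fixed and performs $\theta$. Let $G'$ be the subgroup generated by $K$,
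$\sigma^0(\Pi)$ and $\wt\theta$. It contains the images of $\rho$ and
$\sigma^1$. The element $\wt\theta$ acts on $K$ by Dehn twists about the lifts
of $\partial U$, so it acts trivially on the set of branches. Hence $G'$
preserves $O$.

\smallskip
\noindent\emph{Step 1: a central extension.} Consider the real Clifford algebra
on anticommuting generators $c_f$, $f\in O$, with $c_f^2=1$. Let $C$ be the
multiplicative group that they generate. Then $C/\{\pm1\}$ is the
$\Z_2$-vector space $M$ with basis $O$. By Lemma~\ref{lem:arc}(a),
$M\cong\Z_2[\Pi]$, and since $\wt X$ is a plane:
\begin{equation}\label{eq:H1}
H^1(\Pi;M)\cong H^1_c(\wt X;\Z_2)=0.
\end{equation}
Define $\kappa\colon K\to C$ by sending the basis element of $f$ to $c_f$ if
$f\in O$, and to $1$ otherwise. Every meridian of $f$ is then sent to $\pm c_f$
or to $1$ respectively. Any signed permutation of the $c_f$ defines an
automorphism of $C$ that fixes $-1$. It follows that $\Ker\kappa$ is normal in
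$G'$, and that $-1$ is central in $\overline G=G'/\Ker\kappa$.

Given $f\in O$, choose a meridian of $f$ whose connecting path avoids the lifts
of $U$, except for entering once the lift that contains $f(\wt x_0)$, if there
is one. If $f$ has no partner, $\wt\theta$ fixes this meridian. If $f$ has a
partner $f'$, then $\wt\theta$ conjugates it by a product of a meridian of $f$
and a meridian of $f'$. So let $\xi\colon M\to\Z_2$ be the linear map for which
$\xi(f)=1$ if and only if $f$ has a partner in $O$. Writing $\overline c$ for
the class in $M$ of $c\in C$, we have:
\begin{equation}\label{eq:xi}
[\wt\theta,c]=(-1)^{\xi(\overline c)}\quad\text{in $\overline G$.}
\end{equation}
The map $\phi^0_m$ is constant on $\beta_1$, and $\beta_1\cap U=\varnothing$.
Thus $\rho(\beta_1)$ commutes with $\wt\theta$, and by~\eqref{eq:xi}, $\xi$ is
invariant under $\beta_1$.

\smallskip
\noindent\emph{Step 2: the commutator of $\wt\theta$ and $\sigma^0(\beta_1)$.}
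For $\gamma\in\pi_1(X\setminus\{x_+,x_-\},x_0)$, let $\delta(\gamma)$ be the
class in $M$ of $\sigma^0(\gamma)\rho(\gamma)^{-1}\in K$. Push the path $\nu$ of
Lemma~\ref{lem:arc}(c) slightly off $\wt x_0$ in the direction of $\beta_1$, and
put:
\[
\delta_0(\gamma)=\sum_{h\in\Pi}(\wt\gamma\cdot h\nu)\,hf_*h^{-1}\in M,
\]
where $\wt\gamma$ is the lift of $\gamma$ starting at $\wt x_0$, and the dot
denotes intersection number modulo $2$. Both $\delta$ and $\delta_0$ are crossed
homomorphisms, and $\delta_0(\beta_1)=f_*$.

Suppose that $\gamma$ goes once around a fixed point, and that $\wt\gamma$
encircles $\wt x$. Exactly one translate $h\nu$ has an endpoint at $\wt x$, and
$hf_*h^{-1}$ is the branch that fixes $\wt x$. Thus
$\delta_0(\gamma)=\delta(\gamma)$. Such loops generate the kernel of the
projection onto $\Pi$, so $\delta-\delta_0$ descends to $\Pi$, and it is
principal by~\eqref{eq:H1}. Hence $\delta(\beta_1)=f_*+\beta_1z-z$ for some
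$z\in M$. By the invariance of $\xi$ and Lemma~\ref{lem:arc}(b), we get
$\xi(\delta(\beta_1))=1$. In $\overline G$, write
$\sigma^0(\beta_1)=c\,\rho(\beta_1)$, where $\overline c=\delta(\beta_1)$. Then:
\begin{equation}\label{eq:minus}
[\wt\theta,\sigma^0(\beta_1)]=[\wt\theta,c]=-1.
\end{equation}

\smallskip
\noindent\emph{Step 3: the contradiction.} Define elements of $\overline G$ by
$a_1=\sigma^0(\alpha_1)\wt\theta$, by $a_j=\sigma^0(\alpha_j)$ for $j\geq2$, and
by $b_j=\sigma^0(\beta_j)$ for all $j$. From the identity
$[xy,z]=x[y,z]x^{-1}[x,z]$ and~\eqref{eq:minus}, we obtain
$\prod_j[a_j,b_j]=-1$. So these elements define a homomorphism
$\Pi\to\overline G/\{\pm1\}$, which lifts $(\Id,\Phi^1_\#)$
by~\eqref{eq:twist}. Another such lift is given by $\sigma^1$. The two differ by
a crossed homomorphism $\Pi\to M$, so by~\eqref{eq:H1}, they are conjugate under
$M$. After conjugating $\sigma^1$ by an element of $C$, we thus have
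$\sigma^1(\alpha_j)=\pm a_j$ and $\sigma^1(\beta_j)=\pm b_j$ in $\overline G$.
The signs are central, so:
\[
1=\prod_j[\sigma^1(\alpha_j),\sigma^1(\beta_j)]=\prod_j[a_j,b_j]=-1,
\]
which is false in $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:wecken}]
The maps $\phi^0_m$ and $\phi^1_m$ can be constructed from $m$. We
use~\eqref{eq:two} and Proposition~\ref{prop:rose}. If $m\notin\HH$, both maps
have two fixed points and Nielsen number two, so both classes have the Wecken
property. If $m\in\HH$, both have Nielsen number zero, and by
Proposition~\ref{prop:second}, at least one of the classes does not have the
Wecken property. An algorithm that recognised this property would therefore
decide membership of $\HH$.
\end{proof}

\section{Coincidences and the Borsuk--Ulam property}\label{sec:coin}

To prove Theorem~\ref{th:coin}, we must be able to cancel two Nielsen equivalent
coincidences of opposite index. We do this with a handle of the domain on which
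both maps are constant. This is the familiar device of tubing away a pair of
intersection points, and the following lemma is the algebraic form of a handle
slide.

\begin{lem}\label{lem:slide}
Let $K$ be a normal subgroup of a group, and let $z=\prod_{j=1}^s[a_j,b_j]$,
where $b_j\in K$ for all $j$. Then $z$ has an expression of the same form in
which the cosets $a_jK$ are permuted in any prescribed way. For any $l\geq2$, it
also has one in which $a_1K$ is replaced by $a_1a_lK$, and the other cosets are
unchanged.
\end{lem}

\begin{proof}
Let $b,b'\in K$. With $x=[a,b]\in K$, we have
$[a,b][a',b']=[xa'x^{-1},xb'x^{-1}][a,b]$. This proves the first statement, and
reduces the second to the case $l=2$. With $y=b^{-1}a'$, expanding both sides
shows that:
\[
[a,b][a',b']=[ay,\;y^{-1}by]\,[y^{-1}a'y,\;b'a'^{-1}y].
\]
Modulo $K$, the four entries on the right are $aa'$, $e$, $a'$ and $e$.
\end{proof}

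Let $Y=\Sigma_{d'}$, where $d'\geq2$, and let $\Pi=\pi_1(Y)$. We base $B_2(Y)$
at two points of a small disc. Recording the classes of the strings and their
permutation gives a surjective homomorphism:
\[
\iota\colon B_2(Y)\to(\Pi\times\Pi)\rtimes S_2.
\]
Its kernel $K$ is the fundamental group of the complement in
$\wt Y\times\wt Y$ of the planes $\Delta_g=\{(g\wt y,\wt y)\mid\wt y\in\wt Y\}$,
$g\in\Pi$. Projecting onto the second factor, we see that $K$ is free, with one
meridian of each $\Delta_g$ as a basis. Conjugation permutes the meridians, up
to conjugacy and inversion, according to the action:
\begin{equation}\label{eq:planes}
(g_1,g_2)\cdot g=g_1gg_2^{-1},\qquad s\cdot g=g^{-1},
\end{equation}
where $s$ is the generator of $S_2$.

Let $x,y,z$ be the first three of the standard generators of $\Pi$, so that $x$
and $y$ are simple closed curves that cross once, inside the small disc. The
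torus $x\times y$ meets the diagonal of $Y\times Y$ transversally at one point.
The boundary of a punctured torus is the commutator of two generators. So there
are lifts $\wt x$ and $\wt y$ of $(x,e)$ and $(e,y)$ in $P_2(Y)$ such that
$\mu=[\wt x,\wt y]$ is a fibre of the normal circle bundle of the diagonal. It
is a meridian of $\Delta_e$. This circle bundle is orientable, so every element
$(g,g)$ has a lift that commutes with $\mu$.

By Magnus' Freiheitssatz, $x$, $y$ and $z$ freely generate a subgroup of $\Pi$.
Let $\Pi_0$ be the kernel of the exponent sum in $z$ on this subgroup. It is
free on the elements $z^\ell xz^{-\ell}$ and $z^\ell yz^{-\ell}$, $\ell\in\Z$.
We identify $A$ with $\{z^\ell xz^{-\ell}\mid\ell=2,4,\ldots,2|A|\}$, and we let
$g\mapsto\overline g$ be the retraction $\Pi_0\to\FF_A$ that kills the other
basis elements. Let $H\subset\FF_A$ be the subgroup of words of even length, and
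with $\lambda$ as in~\eqref{eq:lambda}, put:
\[
\Lambda_0=\{(h,\lambda(0,h))\mid h\in H\}\subset\Pi\times\Pi.
\]
This is a subgroup of rank $2k-3$ that does not depend on $m$. By
Lemma~\ref{lem:orbit}:
\begin{equation}\label{eq:member}
m\in\HH\iff w_m=g_1g_2^{-1}\text{ for some }(g_1,g_2)\in\Lambda_0.
\end{equation}

Let $d\geq4k$, and let $\alpha_j,\beta_j$ be standard generators of
$\pi_1(\Sigma_d)$. Define
$\Theta_m\colon\pi_1(\Sigma_d)\to\Pi\times\Pi$ as follows. Put:
\[
\alpha_1\mapsto(x,e),\quad\beta_1\mapsto(e,y),\quad
\alpha_2\mapsto(e,y),\quad\beta_2\mapsto(w_mxw_m^{-1},e).
\]
Send $\alpha_4,\ldots,\alpha_{d-1}$ onto a fixed generating set of $\Lambda_0$
that is closed under inversion, with repetitions if necessary. Send $\alpha_3$,
$\alpha_d$ and $\beta_3,\ldots,\beta_d$ to the identity. Define
$\Theta'_m\colon\pi_1(\Sigma_d)\to(\Pi\times\Pi)\rtimes S_2$ in the same way,
except that $\alpha_d$ is sent to the involution $\varsigma=(z,z^{-1})s$. In
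both cases, each commutator $[\alpha_j,\beta_j]$ has trivial image, so these are
homomorphisms.

\begin{prop}\label{prop:lift}
If $m\in\HH$, both $\Theta_m$ and $\Theta'_m$ lift through $\iota$ to $B_2(Y)$.
If $m\notin\HH$, neither of them does.
\end{prop}

\begin{proof}
Let $\wt w$ be a lift of $(w_m,e)$. We lift the images of
$\alpha_1,\beta_1,\alpha_2,\beta_2$ to $a_1=\wt x$, $b_1=\wt y$,
$a_2=\wt w\wt y\wt w^{-1}$ and $b_2=\wt w\wt x\wt w^{-1}$. Then:
\begin{equation}\label{eq:first}
[a_1,b_1][a_2,b_2]=\mu\,\wt w\mu^{-1}\wt w^{-1}.
\end{equation}

Suppose that $m\in\HH$, and take $(g_1,g_2)$ as in~\eqref{eq:member}. Let $a_3$
be the product of $\wt w$ with a lift of $(g_2,g_2)$ that commutes with $\mu$.
Then $\iota(a_3)=(g_1,g_2)\in\Lambda_0$, and~\eqref{eq:first} is equal to
$[\mu,a_3]$. Put $b_3=\mu$. For $j\geq4$, put $b_j=e$, and let $a_j$ be any lift
of the image of $\alpha_j$. Then $\prod_{j=1}^d[a_j,b_j]=e$, and all of these
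elements have the required images under $\iota$, apart from $a_3$. Now
$\iota(a_3)^{-1}$ is a positive word in $\iota(a_4),\ldots,\iota(a_{d-1})$.
Applying Lemma~\ref{lem:slide} repeatedly to $\prod_{j=3}^d[a_j,b_j]$, we make
$\iota(a_3)$ trivial, without altering this product or the other images. This
gives the required lift.

Suppose that $m\notin\HH$. Let $\Lambda$ be the image of $\Theta'_m$, which
contains that of $\Theta_m$, and let $O$ be the $\Lambda$-orbit of $e$
under~\eqref{eq:planes}. We claim that $w_m\notin O$. The subgroup
$\Lambda'=\Lambda\cap(\Pi\times\Pi)$ is generated by the image of $\Theta_m$ and
its conjugate by $\varsigma$, and
$\varsigma(g_1,g_2)\varsigma=(zg_2z^{-1},z^{-1}g_1z)$. The image of $\Theta_m$
involves only basis elements of $\Pi_0$ with $\ell$ even, so its conjugate
involves only those with $\ell$ odd. Hence $\Lambda'\subset\Pi_0\times\Pi_0$,
and the retraction sends $\Lambda'$ into $\Lambda_0$. If $w_m=g_1g_2^{-1}$ with
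$(g_1,g_2)\in\Lambda'$, then $w_m=\overline g_1\overline g_2^{\,-1}$, contrary
to~\eqref{eq:member}. The other elements $(g_1,g_2)\varsigma$ of $\Lambda$ send
$e$ to $g_1z^2g_2^{-1}$, which is not in $\Pi_0$. This proves the claim.

Let $\xi\colon K\to\Z_2$ be the homomorphism that takes the value $1$ on the
meridians of $\Delta_g$ if $g\in O$, and $0$ otherwise. It is invariant under
conjugation by $\iota^{-1}(\Lambda)$, so $K/\Ker\xi$ is central in
$\iota^{-1}(\Lambda)/\Ker\xi$. The value of $\xi(\prod_j[a_j,b_j])$ is therefore
the same for all lifts $a_j,b_j$ of the images of $\alpha_j,\beta_j$. With the
lifts of~\eqref{eq:first} and $b_j=e$ for $j\geq3$, this value is $1$, because
$e\in O$ and $w_m\notin O$. So no choice of lifts satisfies the surface
relation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:coin}]
(a) From $m$, construct a map $(f_1,f_2)\colon\Sigma_d\to Y\times Y$ that
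induces $\Theta_m$. Every homomorphism $\pi_1(\Sigma_d)\to P_2(Y)$ is induced by
a map to $F_2(Y)$, the space $Y\times Y$ is aspherical, and
$P_2(Y)=\iota^{-1}(\Pi\times\Pi)$ maps onto $\Pi\times\Pi$. So $f_1$ and $f_2$
can be deformed to be coincidence free if and only if $\Theta_m$ lifts through
$\iota$. By Proposition~\ref{prop:lift}, this is equivalent to $m\in\HH$.

(b) The homeomorphisms of $\Sigma_d$ act transitively on the non-zero elements
of $H^1(\Sigma_d;\Z_2)$. So we may suppose that the double covering corresponds
to $\Gamma=(\Theta'_m)^{-1}(\Pi\times\Pi)$, which does not depend on $m$. Let
$\psi\colon\Gamma\to\Pi$ be the first coordinate of $\Theta'_m$, and let
$f\colon\Sigma_{2d-1}\to Y$ induce $\psi$. The data $\Gamma$ and $\psi$
determine $\Theta'_m$ up to conjugacy. Indeed, after conjugating by an element
of $\{e\}\times\Pi$, the image of $\alpha_d$ has the form $(e,g)s$. Then
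$g=\psi(\alpha_d^2)$, and the image of $h\in\Gamma$ is
$(\psi(h),\psi(\alpha_dh\alpha_d^{-1}))$.

If $f'\simeq f$ and $f'(\tau(\cdot))$ is nowhere equal to $f'$, the map
$(f',f'\tau)$ descends to a map $\Sigma_d\to D_2(Y)$. By the previous paragraph,
it induces a lift of a conjugate of $\Theta'_m$, so $\Theta'_m$ lifts.
Conversely, a lift of $\Theta'_m$ is induced by a map $\Sigma_d\to D_2(Y)$. This
is covered by an equivariant map $(f',f'\tau)\colon\Sigma_{2d-1}\to F_2(Y)$ for
which $f'\simeq f$. By Proposition~\ref{prop:lift}, the class of $f$ thus has
the Borsuk--Ulam property if and only if $m\notin\HH$.
\end{proof}

\begin{rem}
The spare handle $(\alpha_3,\beta_3)$ is not available if one of the two maps is
the identity or a covering. We have not determined whether $\MF(\phi)$ itself is
computable for $n$-valued maps of surfaces of negative Euler characteristic. Nor
have we settled the computability of $N(\phi)$ for the finitely many pairs
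$(X,n)$ left out of Theorem~\ref{th:dich}, such as $2$-valued maps of the pair
of pants.
\end{rem}

\end{document}
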